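\documentclass[11pt]{amsart}

\usepackage{times}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\st}{st}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\len}[1]{\lVert #1\rVert}
\renewcommand{\phi}{\varphi}

\title{An orientable Stanley formula for Jack polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Stanley--F\'eray formula writes the characters of symmetric groups as signed sums over pairs of permutations mapped into a Young diagram. We show that the same sum, with each term multiplied by an explicit power of $\alpha$, gives the power-sum coefficients of Jack polynomials.

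This proves the non-injective form of a conjecture made by Hanlon in 1988, with no recourse to non-orientable maps. It also shows that the positivity of Jack characters in the row lengths, known for the parameter $\alpha-1$, holds for $\alpha$ itself.

As an application, Hanlon's original conjecture is proved for each fixed cycle type and almost all diagrams.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Young diagram $\lambda$ and a permutation $\pi$ of $\{1,\dots,k\}$ with cycle type $\mu$. The normalized irreducible character of the symmetric group attached to $\lambda$ and $\mu$ is given by
\begin{equation}\label{eq:SF}
 \Ch_\mu(\lambda)=\sum_{\sigma\tau=\pi}\ \sum_{\phi}\ \sgn(\tau),
\end{equation}
where $\phi$ runs over the maps from $\{1,\dots,k\}$ to the boxes of $\lambda$ which send each cycle of $\sigma$ into a row and each cycle of $\tau$ into a column.\bigskip

This formula was conjectured by Stanley \cite{Stanley} and proved by F\'eray \cite{FerayStanley}. It is the starting point of the character bounds of F\'eray and \'Sniady \cite{FeraySniady}. Read in the algebra of bipartite graphs, it also yields the positivity of Kerov polynomials through cyclic inclusion-exclusion \cite{FerayCIE}. The non-injective maps $\phi$ cancel in \eqref{eq:SF}, and what remains is Young's classical expression of characters in terms of the row and column stabilizers $R_\lambda$ and $C_\lambda$. The applications, however, rest on the non-injective form.

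Extending these formulas to the Jack polynomials $J^{(\alpha)}_\lambda$ is an old problem. In 1988, Hanlon \cite{Hanlon} conjectured the existence of a function $f:R_\lambda\times C_\lambda\to\Z_{\ge0}$ such that
\begin{equation}\label{eq:Hanlon}
 J_\lambda^{(\alpha)}=\sum_{\sigma\in R_\lambda,\ \tau\in C_\lambda}
 \sgn(\tau)\,\alpha^{f(\sigma,\tau)}\,p_{\sigma\tau}.
\end{equation}
Pairs of permutations encode orientable maps. Most later work turned instead to non-orientable maps and to the parameter $b=\alpha-1$; see \cite{GouldenJackson,Lassalle,DFS,ChapuyDolega} and the discussion in \cite{BenDaliNote}. This line of research led to the theorem of Ben Dali and Do\l\k{e}ga \cite{BenDaliDolega}, who wrote Jack characters as sums over non-oriented layered maps weighted by powers of $b$.\bigskip

Our main result (Theorem~\ref{thm:Main}) is that the orientable objects suffice. The Jack character $\Ch^{(\alpha)}_\mu$ satisfies
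\begin{equation}\label{eq:Main}
 \Ch^{(\alpha)}_\mu(\lambda)=\sum_{\sigma\tau=\pi}\ \sum_{\phi}\ \sgn(\tau)\,\alpha^{\st(\sigma,\tau,\phi)},
\end{equation}
with exactly the summation set of \eqref{eq:SF}. The exponent is a non-negative integer, obtained by counting cycles row after row (see Section~\ref{sub:DefStat}). We derive three consequences.
\begin{itemize}
 \item The polynomial $(-1)^k\Ch^{(\alpha)}_\mu$ has non-negative integer coefficients in $\alpha$, $-\lambda_1$, $-\lambda_2,\dots$ (Corollary~\ref{cor:Positivity}). In these coordinates, this is stronger than the positivity in $\alpha-1$ conjectured by Lassalle \cite{Lassalle} and proved in \cite{BenDaliDolega}.
 \item The series of Goulden and Jackson \cite{GouldenJackson}, with one of its three alphabets specialized, is a generating series of orientable objects for all $\alpha$ (Corollary~\ref{cor:GJ}).
 \item For almost all partitions $\lambda$ of $n$, one can choose $f$ so that \eqref{eq:Hanlon} holds for all cycle types that move at most $\log n/(20\log\log n)$ points (Theorem~\ref{thm:Hanlon}).
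\end{itemize}
We do not prove \eqref{eq:Hanlon} for all cycle types: when $\alpha\ne1$, the non-injective terms of \eqref{eq:Main} cancel only in part.\bigskip

The proof of \eqref{eq:Main} computes, in the power-sum basis, an operator $B_s$ which accounts for one row of $\lambda$. Using Dunkl operators, we identify $B_s$ with an average over a rank-one perturbation with independent gamma weights. The moments of these weights are sums over permutations, and this is where $\sigma$ comes from.

These tools have a history. Up to normalization and adjunction, $B_s$ is the operator used in \cite{ChapuyDolega,BenDaliDolega}, whose Macdonald version was introduced by Ben Dali and D'Adderio \cite{BenDaliDAdderio}. Products of Dunkl operators already build Jack polynomials in the work of Lapointe and Vinet \cite{LapointeVinet}. Rank-one perturbations with gamma weights come from random matrix theory; see Forrester and Rains \cite{ForresterRains}. The involution of Section~\ref{sub:Cancel} is the one which links \eqref{eq:SF} to Young's formula in \cite{FeraySniady}.\bigskip

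Section~\ref{sec:Prelim} collects the known results that we use. The statistic is defined in Section~\ref{sec:Stat}, and \eqref{eq:Main} is proved in Section~\ref{sec:Main}. Section~\ref{sec:Hanlon} treats Hanlon's conjecture and ends with a comparison with earlier formulas.

\section{Preliminaries}\label{sec:Prelim}

\subsection{Permutations and bipartite graphs}
We write $[k]=\{1,\dots,k\}$ and compose permutations from right to left. For a permutation $\pi$ of a finite set $X$, let $\kappa(\pi)$ be its number of cycles and set
\[\len{\pi}=|X|-\kappa(\pi).\]
If $D\subseteq X$, then $S_D$ is the group of permutations of $X$ that fix every point outside $D$.

\begin{definition}
The \emph{induced permutation} $\pi[D]$ is the permutation of $D$ obtained by erasing the elements of $X\setminus D$ from the cycles of $\pi$.
\end{definition}

Thus $\kappa(\pi[D])$ counts the cycles of $\pi$ that meet $D$. For $\sigma\in S_D$, the permutations $\pi$ and $\sigma\pi$ have the same cycles disjoint from $D$, and
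\begin{equation}\label{eq:Induced}
 (\sigma\pi)[D]=\sigma[D]\,\pi[D].
\end{equation}

To two permutations $\sigma,\tau$ of $X$ we associate a bipartite multigraph $G(\sigma,\tau)$. Its vertices are the cycles of $\sigma$ and those of $\tau$, and each $a\in X$ is an edge joining the two cycles that contain it. The cycles of $\sigma\tau$ are the faces of an embedding of this graph. As a plane tree has one face, when $G(\sigma,\tau)$ is a forest the cycles of $\sigma\tau$ are the edge sets of its connected components.

\subsection{Jack polynomials and Jack characters}
We follow \cite[Chapter VI]{Macdonald}. Let $\Lambda$ be the algebra of symmetric functions over $\Q(\alpha)$. We denote by $P_\xi$ and $J_\xi$ the monic and integral Jack polynomials with parameter $\alpha$, and by $P^\vee_\xi$ the monic one with parameter $1/\alpha$. The content of the box in row $i$ and column $j$ is
\[c(i,j)=\alpha(j-1)-(i-1).\]
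For a permutation $\pi$, we let $p_\pi$ be the power sum indexed by its cycle type, and we put $\hat p_\pi=\alpha^{-\kappa(\pi)}p_\pi$.

The branching coefficients $\psi_{\xi/\nu}$ are defined by
\begin{equation}\label{eq:Branching}
 P_\xi(u,y_1,y_2,\dots)=\sum_{\nu\subseteq\xi}\psi_{\xi/\nu}\,u^{|\xi/\nu|}\,P_\nu(y_1,y_2,\dots).
\end{equation}
The dual Cauchy identity reads
\begin{equation}\label{eq:DualCauchy}
 \prod_{i,j}(1+y_iz_j)=\sum_\xi P_\xi(y)\,P^\vee_{\xi'}(z).
\end{equation}
Together, they give the Pieri rule
\begin{equation}\label{eq:Pieri}
 e_j\,P^\vee_{\nu'}=\sum_{|\xi/\nu|=j}\psi_{\xi/\nu}\,P^\vee_{\xi'}.
\end{equation}

\begin{definition}
Let $\mu$ be a partition of $k$ with $m_1$ parts equal to $1$, and let $\lambda$ be a partition of $n$. The \emph{Jack character} is
\[\Ch^{(\alpha)}_\mu(\lambda)=z_\mu\binom{n-k+m_1}{m_1}\,[p_{\mu\,1^{n-k}}]\,J_\lambda\]
if $n\ge k$, and $0$ otherwise. Here $z_\mu$ is the order of the centralizer of a permutation of type $\mu$.
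\end{definition}

Suppose that $\lambda$ has at most $N$ rows. The shifted Jack polynomials of Okounkov and Olshanski \cite{OkounkovOlshanski} are given by the tableau formula
\begin{equation}\label{eq:Shifted}
 P^*_\xi(\lambda)=\sum_{\xi=\nu^0\supseteq\nu^1\supseteq\dots\supseteq\nu^N=\emptyset}\ \prod_{i=1}^N
 \Big(\psi_{\nu^{i-1}/\nu^i}\prod_{\Box\in\nu^{i-1}/\nu^i}\big(\lambda_i-c(\Box)/\alpha\big)\Big).
\end{equation}
Their link with Jack characters is due to Lassalle \cite{Lassalle}; see also \cite[Section 2]{BenDaliDolega}.

\begin{proposition}[Lassalle]\label{prop:Lassalle}
The linear map $P_\xi\mapsto P^*_\xi$ sends $\alpha^{|\mu|-\ell(\mu)}p_\mu$ to $\Ch^{(\alpha)}_\mu$.
\end{proposition}

\subsection{Dunkl operators}\label{sub:Dunkl}
All our identities are rational in $\alpha$, so we may regard $\alpha$ as a positive real number. In $M$ variables $z_1,\dots,z_M$, the Dunkl operators
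\[T_a=\frac{\partial}{\partial z_a}+\alpha\sum_{b\ne a}\frac{1-K_{ab}}{z_a-z_b},\]
where $K_{ab}$ exchanges $z_a$ and $z_b$, commute with each other \cite{Dunkl}. We consider two bilinear forms on symmetric polynomials:
\begin{align*}
 [F,G]&=\big(F(T_1,\dots,T_M)\,G\big)(0),\\
 \langle F,G\rangle&=\int F(z)\,G(z^{-1})\prod_{a<b}|z_a-z_b|^{2\alpha}.
\end{align*}
The integral is over the unit torus, with Haar measure scaled so that $\langle1,1\rangle=1$. The polynomials $P^\vee_\eta$ with $\ell(\eta)\le M$ are orthogonal for both forms, and
\begin{align*}
 [P^\vee_\eta,P^\vee_\eta]&=h_\eta\prod_{(i,j)\in\eta}\big(\alpha(M-i+1)+j-1\big),\\
 \langle P^\vee_\eta,P^\vee_\eta\rangle&=h_\eta\prod_{(i,j)\in\eta}\frac{\alpha(M-i+1)+j-1}{\alpha(M-i)+j},
\end{align*}
where $h_\eta$ is the squared norm of $P^\vee_\eta$ for the usual Jack scalar product on symmetric functions. The first formula is the Jack expansion of the Bessel function of type $A$ \cite{BakerForrester,OkounkovOlshanski}, and the second is in \cite[VI.10]{Macdonald}. We only need their quotient: for every symmetric polynomial $F$,
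\begin{equation}\label{eq:TwoForms}
 [F,P^\vee_\eta]=N_\eta\,\langle F,P^\vee_\eta\rangle,
 \qquad N_\eta=\prod_{(i,j)\in\eta}\big(\alpha(M-i)+j\big).
\end{equation}

\section{The statistic}\label{sec:Stat}

\subsection{Definition and example}\label{sub:DefStat}
Let $\sigma,\tau$ be permutations of $[k]$. A \emph{row function} for $\sigma$ is a map $r$ from $[k]$ to the positive integers which is constant on the cycles of $\sigma$. We write
\[D_i=r^{-1}(i),\qquad D_{\ge i}=D_i\cup D_{i+1}\cup\cdots.\]
Let $\sigma_{\ge i}$ be the permutation that agrees with $\sigma$ on $D_{\ge i}$ and fixes all other points.

\begin{definition}\label{def:Stat}
Set $\pi_i=\sigma_{\ge i}\,\tau$ and
\[\st(\sigma,\tau,r)=\sum_{i\ge1}\len{\pi_i[D_i]}
 =\sum_{i\ge1}\Big(|D_i|-\#\{\text{cycles of $\pi_i$ meeting $D_i$}\}\Big).\]
A \emph{configuration} in $\lambda$ is a triple $(\sigma,\tau,\phi)$, where $\phi$ maps $[k]$ to the boxes of $\lambda$, each cycle of $\sigma$ being sent into a row and each cycle of $\tau$ into a column. Its \emph{product} is $\sigma\tau$ and its \emph{sign} is $\sgn(\tau)$. We put $\st(\sigma,\tau,\phi)=\st(\sigma,\tau,r)$, where $r(a)$ is the row of $\phi(a)$. Rows are numbered starting from the longest one.
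\end{definition}

\begin{example}\label{ex:Three}
In the first two cases below, $\phi$ sends $1,2,3,4$ to the boxes $(1,1)$, $(1,2)$, $(2,1)$, $(2,2)$, and $\tau=(1\,3)(2\,4)$, so that the sign is $+1$.
\begin{itemize}
 \item[(I)] For $\sigma=(3\,4)$, we get $\pi_1=\pi_2=(1\,4\,2\,3)$ and $\st=1+1=2$.
 \item[(II)] For $\sigma=(1\,2)(3\,4)$, we get $\pi_1=(1\,4)(2\,3)$, $\pi_2=(1\,4\,2\,3)$ and $\st=0+1=1$.
 \item[(III)] If $1,2$ are sent to two distinct boxes of a column, $\sigma$ is the identity and $\tau=(1\,2)$, then the sign is $-1$ and $\st=0$.
\end{itemize}
\end{example}

\subsection{Cancellations}\label{sub:Cancel}
The \emph{incidence graph} of a set $U$ of boxes has one vertex for each row and each column that meets $U$, and one edge for each box of $U$. We call $U$ \emph{acyclic} if this graph is a forest.

\begin{lemma}\label{lem:Forest}
Let $(\sigma,\tau,\phi)$ be a configuration. If $\phi$ is injective on $D_{\ge i}$ and $\phi(D_{\ge i})$ is acyclic, then $\len{\pi_i[D_i]}=\len{\sigma[D_i]}$.
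\end{lemma}

\begin{proof}
Put $X=D_{\ge i}$ and $G=G(\sigma[X],\tau[X])$. The map $\phi$ induces a graph morphism from $G$ to the incidence graph of $\phi(X)$, and this morphism is injective on edges. A non-empty trail of $G$ whose two ends have the same image would therefore give a closed trail in a forest. Hence $G$ is a forest, and distinct cycles of $\sigma$ contained in $D_i$ lie in distinct components of $G$.

By \eqref{eq:Induced}, we have $\pi_i[X]=\sigma[X]\,\tau[X]$, so the cycles of $\pi_i[X]$ are the components of $G$. Exactly $\kappa(\sigma[D_i])$ of them meet $D_i$.
\end{proof}

If $\phi$ is not injective, let $i_0$ be the largest index of a row containing a box with several preimages. We say that $\phi$ is \emph{tame} if $\phi(D_{\ge i_0+1})$ is acyclic, and \emph{wild} otherwise.

\begin{proposition}\label{prop:Cancel}
Fix $\pi$ and a tame map $\phi$. The sum of $\sgn(\tau)\,\alpha^{\st(\sigma,\tau,\phi)}$ over the configurations $(\sigma,\tau,\phi)$ with product $\pi$ is zero.
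\end{proposition}

\begin{proof}
Choose a transposition $t$ of two elements of $D_{i_0}$ with the same image under $\phi$. Then $(\sigma,\tau)\mapsto(\sigma t,t\tau)$ is a sign-reversing involution on these configurations. For $i\le i_0$, we have $(\sigma t)_{\ge i}=\sigma_{\ge i}\,t$, so $\pi_i$ is unchanged. For $i>i_0$, the $i$-th term of the statistic is $\len{\sigma[D_i]}$ by Lemma~\ref{lem:Forest}, and it is unchanged as well.
\end{proof}

\section{The weighted Stanley formula}\label{sec:Main}

\subsection{The operators $B_s$}
For an indeterminate $s$, define a linear operator on $\Lambda[s]$ by
\[B_s\,P_\xi=\sum_{\nu\subseteq\xi}\psi_{\xi/\nu}\prod_{\Box\in\xi/\nu}\big(s+c(\Box)\big)\,P_\nu.\]
We first show that, for integer values of $s$, these coefficients describe the action of Dunkl operators. Fix $M\ge1$. For $\xi$ contained in the square $(M^M)$, let
\[\tilde\xi=(M-\xi'_M,\dots,M-\xi'_1).\]
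In $M$ variables, one has the classical complementation formula
\begin{equation}\label{eq:Complement}
 P^\vee_{\tilde\xi}(z)=(z_1\cdots z_M)^M\,P^\vee_{\xi'}(z^{-1}),
\end{equation}
which turns \eqref{eq:DualCauchy} into
\begin{equation}\label{eq:Pi}
 \Pi(z,y):=\prod_{a,i=1}^M(z_a-y_i)=\sum_{\xi\subseteq(M^M)}(-1)^{|\xi|}\,P_\xi(y)\,P^\vee_{\tilde\xi}(z).
\end{equation}

\begin{lemma}\label{lem:DunklPieri}
For $\nu\subseteq(M^M)$ and $0\le j\le M$,
\[e_j(T_1,\dots,T_M)\,P^\vee_{\tilde\nu}
 =\sum_{\substack{\nu\subseteq\xi\subseteq(M^M)\\ |\xi/\nu|=j}}\psi_{\xi/\nu}\prod_{\Box\in\xi/\nu}\big(M+c(\Box)\big)\,P^\vee_{\tilde\xi}.\]
\end{lemma}

\begin{proof}
The left-hand side is a symmetric polynomial. By orthogonality and \eqref{eq:TwoForms}, its coefficient on $P^\vee_\eta$ is
\[\frac{[e_jP^\vee_\eta,P^\vee_{\tilde\nu}]}{[P^\vee_\eta,P^\vee_\eta]}
 =\frac{N_{\tilde\nu}}{N_\eta}\cdot
 \frac{\langle e_jP^\vee_\eta,P^\vee_{\tilde\nu}\rangle}{\langle P^\vee_\eta,P^\vee_\eta\rangle}.\]
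By the Pieri rule, this vanishes unless $\eta$ is obtained from $\tilde\nu$ by removing $j$ boxes, that is, unless $\eta=\tilde\xi$ with $\xi$ as in the statement. In that case, \eqref{eq:Complement} and \eqref{eq:Pieri} give
\[\frac{\langle e_jP^\vee_{\tilde\xi},P^\vee_{\tilde\nu}\rangle}{\langle P^\vee_{\tilde\xi},P^\vee_{\tilde\xi}\rangle}
 =\frac{\langle e_jP^\vee_{\nu'},P^\vee_{\xi'}\rangle}{\langle P^\vee_{\xi'},P^\vee_{\xi'}\rangle}=\psi_{\xi/\nu}.\]
Lastly, a box $(a,b)$ of $\xi/\nu$ corresponds to the box $(M+1-b,M+1-a)$ of $\tilde\nu/\tilde\xi$. Its contribution to $N_{\tilde\nu}/N_{\tilde\xi}$ is $\alpha(b-1)+M+1-a=M+c(a,b)$.
\end{proof}

\subsection{A rank-one perturbation}
Let $g_1,\dots,g_M$ be new variables. Let $\E$ be the map, linear over the functions of $y$ and $z$, defined by
\[\E\big[g_1^{n_1}\cdots g_M^{n_M}\big]=\prod_{i=1}^M\ \prod_{j=0}^{n_i-1}(1+j\alpha).\]
These are the moments of independent gamma variables with mean $1$ and variance $\alpha$. Set
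\[W(z)=\sum_{i=1}^M\frac{g_i}{z-y_i},\]
and define $x_1,\dots,x_M$ by the following equality of monic polynomials in one variable $z$:
\begin{equation}\label{eq:DefX}
 \prod_{i=1}^M(z-x_i)=\big(1-W(z)\big)\prod_{i=1}^M(z-y_i).
\end{equation}
Any symmetric polynomial in $x$ is then a polynomial in $y$ and $g$.

\begin{lemma}\label{lem:DunklPi}
For each subset $I$ of $[M]$,
\[\Big(\prod_{a\in I}T_a\Big)\,\Pi(z,y)=\Pi(z,y)\ \E\Big[\prod_{a\in I}W(z_a)\Big].\]
\end{lemma}

\begin{proof}
We use induction on $|I|$, the case $I=\emptyset$ being trivial. For $h:I\to[M]$, put
\[g_h=\prod_{a\in I}g_{h(a)},\qquad F_h=\prod_{a\in I}\frac1{z_a-y_{h(a)}},\]
so that the right-hand side is $\sum_h\E[g_h]\,\Pi F_h$.

Let $b\notin I$. Since $\Pi$ is symmetric in $z$, we have $T_b(\Pi F_h)=F_h\,\partial\Pi/\partial z_b+\Pi\,T_bF_h$. The function $F_h$ does not depend on $z_b$ and is fixed by $K_{ab}$ for $a\notin I$. For $a\in I$, a direct computation gives
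\[\frac{F_h-K_{ab}F_h}{z_b-z_a}=\frac{F_h}{z_b-y_{h(a)}}.\]
It follows that
\[T_b(\Pi F_h)=\Pi F_h\sum_{i=1}^M\frac{1+\alpha\,|h^{-1}(i)|}{z_b-y_i}.\]
As $\E[g_h\,g_i]=(1+\alpha\,|h^{-1}(i)|)\,\E[g_h]$, summing over $h$ proves the lemma for $I\cup\{b\}$.
\end{proof}

\begin{proposition}\label{prop:Average}
If $F\in\Lambda$ has degree at most $M$, then
\[(B_MF)(y_1,\dots,y_M)=\E\big[F(x_1,\dots,x_M)\big].\]
\end{proposition}

\begin{proof}
By \eqref{eq:DefX} and Lemma~\ref{lem:DunklPi},
\[\E\big[\Pi(z,x)\big]=\Pi(z,y)\,\E\Big[\prod_{a=1}^M\big(1-W(z_a)\big)\Big]
 =\sum_{j=0}^M(-1)^j\,e_j(T_1,\dots,T_M)\,\Pi(z,y).\]
Expand both ends with \eqref{eq:Pi} and apply Lemma~\ref{lem:DunklPieri}. The coefficients of $(-1)^{|\xi|}P^\vee_{\tilde\xi}(z)$ are $\E[P_\xi(x)]$ on the left and $(B_MP_\xi)(y)$ on the right. This suffices, since every partition of size at most $M$ fits in $(M^M)$.
\end{proof}

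\subsection{The action on power sums}
If $\pi$ permutes $X$ and $D\subseteq X$, let $\kappa_D(\pi)$ be the number of cycles of $\pi$ that are \emph{contained} in $D$.

\begin{proposition}\label{prop:OneRow}
For any permutation $\pi$ of a finite set $X$,
\[B_s\,\hat p_\pi=\sum_{D\subseteq X}\alpha^{\len{\pi[D]}}\sum_{\sigma\in S_D}
 \Big(\frac s\alpha\Big)^{\kappa_D(\sigma^{-1}\pi)}\ \hat p_{(\sigma^{-1}\pi)[X\setminus D]}.\]
\end{proposition}

\begin{proof}
Both sides are polynomials in $s$ whose coefficients are symmetric functions of degree at most $|X|$. It is thus enough to prove the equality for $s=M$ in the variables $y_1,\dots,y_M$, for all $M\ge|X|$. By Proposition~\ref{prop:Average}, we have to compute $\E[p_\pi(x)]$.\medskip

Put $W_m=\sum_ig_iy_i^m$, so that $W(z)=\sum_{m\ge0}W_mz^{-m-1}$. Taking logarithms in \eqref{eq:DefX} gives, for $e\ge1$,
\begin{equation}\label{eq:Newton}
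 p_e(x)=p_e(y)+\sum_{j\ge1}\frac ej\sum_{m_1+\dots+m_j=e-j}W_{m_1}\cdots W_{m_j}.
\end{equation}
For $D\subseteq X$ and $a\in D$, let $m(a)$ be the least $m\ge0$ with $\pi^{m+1}(a)\in D$; we call it the gap after $a$. In a cycle of length $e$, a subset of size $j$ with a distinguished element amounts to a starting point together with a list of $j$ gaps of sum $e-j$. The $j$-th term of \eqref{eq:Newton} is therefore the sum of $\prod_aW_{m(a)}$ over the subsets of size $j$ of the cycle. Multiplying over the cycles of $\pi$, we get
\begin{equation}\label{eq:Cut}
 p_\pi(x)=\sum_{D\subseteq X}\ \prod_{a\in D}W_{m(a)}
 \prod_{\substack{\gamma\text{ cycle of }\pi\\ \gamma\cap D=\emptyset}}p_{|\gamma|}(y).
\end{equation}

Next, recall that the sum of $\alpha^{\len\omega}$ over the permutations $\omega$ of $j$ elements is $\prod_{i<j}(1+i\alpha)$. Hence, for $h:D\to[M]$, the moment $\E[\prod_ag_{h(a)}]$ is the sum of $\alpha^{\len\omega}$ over the permutations $\omega$ of $D$ such that $h\circ\omega=h$. Summing over $h$ yields
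\begin{equation}\label{eq:Glue}
 \E\Big[\prod_{a\in D}W_{m(a)}\Big]=\sum_{\omega}\alpha^{\len\omega}
 \prod_{\gamma\text{ cycle of }\omega}p_{m(\gamma)}(y),
\end{equation}
where $\omega$ runs over all permutations of $D$, $m(\gamma)=\sum_{a\in\gamma}m(a)$ and $p_0=M$.\medskip

By \eqref{eq:Induced}, each $\omega$ equals $\pi'[D]$ for exactly one permutation $\pi'=\sigma^{-1}\pi$ with $\sigma\in S_D$. The gaps, and the cycles disjoint from $D$, are the same for $\pi'$ as for $\pi$. Thus $m(\gamma)$ is the number of elements outside $D$ in the cycle of $\pi'$ that contains $\gamma$. Equations \eqref{eq:Cut} and \eqref{eq:Glue} now combine into
\[\E[p_\pi(x)]=\sum_{D\subseteq X}\ \sum_{\sigma\in S_D}
 \alpha^{\len{\pi'[D]}}\,M^{\kappa_D(\pi')}\,p_{\pi'[X\setminus D]}(y).\]
It remains to rewrite the exponent of $\alpha$. Counting the cycles disjoint from $D$, we find $\kappa(\pi')-\kappa(\pi'[D])=\kappa(\pi)-\kappa(\pi[D])$. Moreover $\kappa(\pi')=\kappa_D(\pi')+\kappa(\pi'[X\setminus D])$. Therefore
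\[\len{\pi'[D]}=\len{\pi[D]}+\kappa(\pi)-\kappa_D(\pi')-\kappa(\pi'[X\setminus D]),\]
and division by $\alpha^{\kappa(\pi)}$ gives the result.
\end{proof}

We now iterate. Let $s_1,\dots,s_N$ and $u_1,\dots,u_N$ be indeterminates, and let $\Phi$ be the linear form on $\Lambda$ given by
\[\Phi(P_\xi)=\sum_{\xi=\nu^0\supseteq\dots\supseteq\nu^N=\emptyset}\ \prod_{i=1}^N
 \Big(\psi_{\nu^{i-1}/\nu^i}\prod_{\Box\in\nu^{i-1}/\nu^i}u_i\big(s_i+c(\Box)\big)\Big).\]

\begin{corollary}\label{cor:Iterate}
For any permutation $\pi$ of $[k]$,
\[\Phi(\hat p_\pi)=\sum_{\sigma\tau=\pi}\ \sum_{r}\ \alpha^{\st(\sigma,\tau,r)}
 \prod_{a=1}^ku_{r(a)}\prod_{\gamma\text{ cycle of }\tau}\frac{s_{\max r(\gamma)}}{\alpha},\]
where $r$ runs over the row functions for $\sigma$ with values in $[N]$.
\end{corollary}

\begin{proof}
To evaluate $\Phi$, one applies $B_{s_1},\dots,B_{s_N}$ in this order, with $u_i$ recording the loss of degree at step $i$, and takes the constant term. By Proposition~\ref{prop:OneRow}, the resulting terms are indexed by a decomposition $[k]=D_1\sqcup\dots\sqcup D_N$ and by permutations $\sigma_i\in S_{D_i}$. These data are equivalent to the permutation $\sigma=\sigma_1\cdots\sigma_N$ together with a row function $r$.

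Put $\tau=\sigma^{-1}\pi$. With the notation of Definition~\ref{def:Stat}, we have $\pi_1=\pi$ and $\pi_{i+1}=\sigma_i^{-1}\pi_i$. By \eqref{eq:Induced} and induction, step $i$ is applied to the permutation $\pi_i[D_{\ge i}]$. It contributes $u_i^{|D_i|}\alpha^{\len{\pi_i[D_i]}}$, as well as a factor $s_i/\alpha$ for each cycle of $\pi_{i+1}$ that meets $D_i$ and avoids $D_{\ge i+1}$. But $\pi_{i+1}=\sigma_{\ge i+1}\tau$ and $\tau$ have the same cycles disjoint from $D_{\ge i+1}$. The cycles in question are thus the cycles $\gamma$ of $\tau$ with $\max r(\gamma)=i$.
\end{proof}

\subsection{First main result}

\begin{theorem}\label{thm:Main}
Let $\lambda$ be a Young diagram and $\pi$ a permutation of $[k]$ of cycle type $\mu$. Then
\[\Ch^{(\alpha)}_\mu(\lambda)=\sum_{(\sigma,\tau,\phi)}\sgn(\tau)\,\alpha^{\st(\sigma,\tau,\phi)},\]
where the sum runs over the configurations in $\lambda$ with product $\pi$. In particular, if $\lambda$ has $n$ boxes, then
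\[J_\lambda^{(\alpha)}=\frac1{n!}\sum_{(\sigma,\tau,\phi)}\sgn(\tau)\,\alpha^{\st(\sigma,\tau,\phi)}\,p_{\sigma\tau},\]
where the sum runs over all configurations in $\lambda$ with ground set $[n]$.
\end{theorem}

\begin{proof}
Choose $N\ge\ell(\lambda)$ and set $u_i=1$, $s_i=-\alpha\lambda_i$. By \eqref{eq:Shifted}, we have $\Phi(P_\xi)=(-\alpha)^{|\xi|}P^*_\xi(\lambda)$. Proposition~\ref{prop:Lassalle} then gives $\Phi(\hat p_\pi)=(-1)^k\Ch^{(\alpha)}_\mu(\lambda)$, and Corollary~\ref{cor:Iterate} becomes
\begin{equation}\label{eq:RowForm}
 (-1)^k\,\Ch^{(\alpha)}_\mu(\lambda)=\sum_{\sigma\tau=\pi}\ \sum_r\ \alpha^{\st(\sigma,\tau,r)}
 \prod_{\gamma\text{ cycle of }\tau}\big(-\lambda_{\max r(\gamma)}\big).
\end{equation}
To extend a row function $r$ to a map $\phi$, one chooses a column for each cycle $\gamma$ of $\tau$, and there are $\lambda_{\max r(\gamma)}$ possibilities. Since $\sgn(\tau)=(-1)^{k-\kappa(\tau)}$, the first formula follows.

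For the second one, take $k=n$. Then $\Ch^{(\alpha)}_\mu(\lambda)=z_\mu\,[p_\mu]J_\lambda$, and there are $n!/z_\mu$ permutations of type $\mu$.
\end{proof}

\begin{example}\label{ex:Ch2}
Let $\pi=(1\,2)$. The statistic is $1$ if both points are sent to the same row, and $0$ otherwise. The two factorizations of $\pi$ give
\[\Ch^{(\alpha)}_2(\lambda)=\alpha\sum_i\lambda_i^2-\Big(\alpha\sum_i\lambda_i+2\sum_{i<j}\lambda_j\Big)
 =2\sum_{\Box\in\lambda}c(\Box),\]
which is the known value.
\end{example}

\subsection{Two consequences}
The first one is read off from \eqref{eq:RowForm}.

\begin{corollary}\label{cor:Positivity}
The function $(-1)^{|\mu|}\Ch^{(\alpha)}_\mu(\lambda)$ is a polynomial in $\alpha$, $-\lambda_1$, $-\lambda_2,\dots$ with non-negative integer coefficients.
\end{corollary}

For the second one, let $j_\xi$ be the squared norm of $J_\xi$, and recall that $J_\xi(1^s)=\prod_{\Box\in\xi}(s+c(\Box))$.

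\begin{corollary}\label{cor:GJ}
For each $k\ge1$,
\[\sum_{|\xi|=k}\frac{J_\xi(x)\,J_\xi(u)\,J_\xi(1^s)}{j_\xi}
 =\frac1{k!}\sum_{\sigma,\tau,r}\alpha^{\st(\sigma,\tau,r)}
 \Big(\frac s\alpha\Big)^{\kappa(\tau)}p_{\sigma\tau}(x)\prod_{a=1}^ku_{r(a)},\]
where $\sigma,\tau$ are permutations of $[k]$ and $r$ is a row function for $\sigma$.
\end{corollary}

\begin{proof}
When all $s_i$ are equal to $s$, the branching rule \eqref{eq:Branching} shows that $\Phi(J_\xi)=J_\xi(1^s)\,J_\xi(u_1,\dots,u_N)$. Apply $\Phi$, in the variables $y$, to the Cauchy identity
\[\sum_{|\xi|=k}\frac{J_\xi(x)J_\xi(y)}{j_\xi}=\frac1{k!}\sum_\pi p_\pi(x)\,\hat p_\pi(y),\]
and use Corollary~\ref{cor:Iterate}.
\end{proof}

\section{Application of the main result to Hanlon's conjecture}\label{sec:Hanlon}

\subsection{Reduction to an inequality}
Let $\lambda$ and $\mu$ be partitions of $n$. Denote by $H_{\lambda,\mu}$ the set of pairs $(\sigma,\tau)\in R_\lambda\times C_\lambda$ whose product has cycle type $\mu$. We say that \emph{Hanlon's conjecture holds at $(\lambda,\mu)$} if there is a function $f:H_{\lambda,\mu}\to\Z_{\ge0}$ such that
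\[[p_\mu]\,J^{(\alpha)}_\lambda=\sum_{(\sigma,\tau)\in H_{\lambda,\mu}}\sgn(\tau)\,\alpha^{f(\sigma,\tau)}.\]
The identity \eqref{eq:Hanlon} is the conjunction of these statements over all $\mu$.

Write $\mu=\rho\,1^{n-k}$, where $\rho$ is a partition of $k$ with $\ell$ parts, all greater than $1$. Fix a permutation $\pi$ of $[k]$ of type $\rho$, and let $\mathcal I$ be the set of configurations in $\lambda$ with product $\pi$ and $\phi$ injective. For a polynomial $F$ in $\alpha$, let $|F|_1$ be the sum of the absolute values of its coefficients.

\begin{lemma}\label{lem:Inequality}
If $|\Ch^{(\alpha)}_\rho(\lambda)|_1\le|\mathcal I|$, then Hanlon's conjecture holds at $(\lambda,\mu)$.
\end{lemma}

\begin{proof}
Let $(\sigma,\tau)\in H_{\lambda,\mu}$. If $\sigma\tau$ fixes a box $a$, then $\tau(a)=\sigma^{-1}(a)$ lies in both the column and the row of $a$, so that $\sigma$ and $\tau$ fix $a$. Hence $\sigma$ and $\tau$ are supported on the $k$ boxes moved by $\sigma\tau$. There are $z_\rho$ ways to label these boxes by $[k]$ so that $\sigma\tau$ becomes $\pi$, which shows that $|\mathcal I|=z_\rho\,|H_{\lambda,\mu}|$.

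Put $\theta=[p_\mu]J_\lambda$. As $\Ch^{(\alpha)}_\rho(\lambda)=z_\rho\,\theta$, the hypothesis means $|\theta|_1\le|H_{\lambda,\mu}|$. Moreover, $\theta$ lies in $\Z[\alpha]$. Indeed, $J_\lambda$ is a $\Z[\alpha]$-combination of augmented monomial functions \cite{KnopSahi}, and these are integer combinations of power sums.

Let $\theta^+$ and $-\theta^-$ be the sums of the positive and of the negative coefficients of $\theta$, and let $H^\pm$ be the number of pairs in $H_{\lambda,\mu}$ with sign $\pm1$. Young's formula, which is the case $\alpha=1$ of \eqref{eq:Hanlon}, gives $\theta^+-\theta^-=H^+-H^-$. Consequently
\[H^+-\theta^+=H^--\theta^-\ge0.\]
We can therefore choose exponents for $\theta^+$ positive pairs and $\theta^-$ negative pairs so that they add up to $\theta$. The remaining pairs receive the exponent $0$ and cancel.
\end{proof}

\subsection{Two counting lemmas}
By Theorem~\ref{thm:Main} and Proposition~\ref{prop:Cancel}, only injective and wild maps contribute to $\Ch^{(\alpha)}_\rho(\lambda)$. We shall see that the cancellations among the former outweigh the total number of the latter.

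Let $L=\max(\lambda_1,\lambda'_1)$, and let $d$ be the side of the largest square contained in $\lambda$. We set
\[w=\begin{cases}k+\ell-1&\text{if }\rho_1\ge4,\\ k+\ell-2&\text{if }\rho_1\le3.\end{cases}\]

\begin{lemma}\label{lem:Wild}
At most $k!^3L^{w-1}$ configurations with product $\pi$ have a wild map $\phi$. There are none if $k\le5$.
\end{lemma}

\begin{proof}
Let $\phi$ be wild and let $G$ be the incidence graph of its image. Then $G$ has at most $k-1$ edges and contains a cycle. Such a cycle can be found below a repeated box and uses at least four boxes, so that $k\ge6$.

For each $a$, the box $\phi(\tau(a))$ shares a column with $\phi(a)$ and a row with $\phi(\pi(a))$. Each cycle of $\pi$ is thus sent into a single component of $G$, and $G$ has at most $\ell$ components. If $\rho_1\le3$, a component with at least four edges receives at least two cycles of $\pi$, and $G$ has at most $\ell-1$ components.

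In a graph containing a cycle, the number of vertices is less than the number of edges plus the number of components. In both cases, $G$ has therefore at most $w-1$ vertices. Now $\phi$ is determined by two set partitions of $[k]$, telling which points share a row or a column, and by an index in $[L]$ for each vertex of $G$. This leaves at most $k!^2L^{w-1}$ maps $\phi$, and $\pi$ has $k!$ factorizations.
\end{proof}

\begin{lemma}\label{lem:Slack}
Assume $d\ge k\ge4$. For each sign, $\mathcal I$ contains at least $(d/k)^w$ configurations with that sign and with statistic $k-\ell-1$.
\end{lemma}

\begin{proof}
Consider an injective configuration in a large square, with $k_0$ points, whose product has $\ell_0$ cycles, and which uses $v$ rows and columns in total. We may enlarge it in two ways.
\begin{itemize}
 \item Add a point fixed by $\sigma$ and $\tau$, in an unused row and an unused column. The statistic does not change.
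 \item Add a point $a'$ fixed by $\tau$, in an unused column and in the row of an existing point $a$, and replace $\sigma$ by $(a\,a')\,\sigma$. For $i\le r(a)$, this inserts $a'$ in the cycle of $a$ in $\pi_i$; for $i>r(a)$, it adds to $\pi_i$ a fixed point outside $D_i$. The statistic increases by $1$.
\end{itemize}
Both operations preserve the sign and the two quantities $\st-k_0+\ell_0$ and $v-k_0-\ell_0$. The first one creates a new cycle in the product, and the second one lengthens any chosen cycle.

In the configurations (I), (II) and (III) of Example~\ref{ex:Three}, the quantity $\st-k_0+\ell_0$ is always $-1$, while $v-k_0-\ell_0$ is $-1$, $-2$ and $0$ respectively. The cycle type $\rho$ can be reached from (I) if $\rho_1\ge4$. Otherwise $\ell\ge2$, and it can be reached from (II). It can always be reached from (III). After relabelling, we obtain two injective configurations with product $\pi$ and statistic $k-\ell-1$: a positive one with $v=w$, and a negative one with $v=k+\ell\ge w$.

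The statistic depends only on the relative order of the rows. If a configuration uses $v_1$ rows and $v_2$ columns, the number of ways to place it in the $d\times d$ square, preserving the order of rows and of columns, is
\[\binom d{v_1}\binom d{v_2}\ge(d/k)^{v_1+v_2}\ge(d/k)^w.\qedhere\]
\end{proof}

\subsection{Second main result}

\begin{theorem}\label{thm:Hanlon}
Let $\lambda$ and $\mu$ be partitions of $n$, let $k$ be the sum of the parts of $\mu$ greater than $1$, and let $d$ and $L$ be as above. Hanlon's conjecture holds at $(\lambda,\mu)$ if
\[k\le5\qquad\text{or}\qquad d^{2k}\ge k^{5k}L^{2k-1}.\]
In particular, for a proportion $1-o(1)$ of the partitions $\lambda$ of $n$, it holds simultaneously for all $\mu$ with $k\le\log n/(20\log\log n)$.
\end{theorem}

\begin{proof}
If $k\le5$, there are no wild maps and Lemma~\ref{lem:Inequality} applies at once. Otherwise, the hypothesis implies $d\ge k$, because $L\ge d$. From Theorem~\ref{thm:Main}, Proposition~\ref{prop:Cancel} and Lemmas~\ref{lem:Wild} and~\ref{lem:Slack}, we get
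\[|\Ch^{(\alpha)}_\rho(\lambda)|_1\le|\mathcal I|-2\,(d/k)^w+k!^3L^{w-1}.\]
Since $w\le2k$ and $d\le L$,
\[\frac{(d/k)^w}{L^{w-1}}=L\Big(\frac d{kL}\Big)^w\ge L\Big(\frac d{kL}\Big)^{2k}\ge k^{3k}\ge k!^3,\]
and Lemma~\ref{lem:Inequality} applies again.

By a theorem of Erd\H os and Lehner \cite{ErdosLehner}, a proportion $1-o(1)$ of the partitions of $n$ satisfy $L\le\sqrt n\,\log n$. Every partition of $n$ satisfies $L\ge\sqrt n$ and $n\le2dL$. For these partitions, we thus have
\[L\,(d/L)^{2k}\ge\sqrt n\,(2\log^2n)^{-2k}.\]
For large $n$ and $k$ in the stated range,
\[k^{5k}\,(2\log^2n)^{2k}\le(\log n)^{10k}\le\sqrt n,\]
which completes the proof.
\end{proof}

\begin{remark}
Wild maps do contribute, so that one cannot simply take $f=\st$ in \eqref{eq:Hanlon}. For $\lambda=(2,2,2)$, the coefficient of $p_3^2$ in $J_\lambda$ is $4+6\alpha+6\alpha^2$, whereas the sixteen corresponding pairs, weighted by $\alpha^{\st}$, give $4+4\alpha+8\alpha^2$.
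\end{remark}

\subsection{Comparison with earlier formulas}
The formula of Ben Dali and Do\l\k{e}ga \cite{BenDaliDolega} also reduces to \eqref{eq:SF} at $\alpha=1$, but it does so by adding non-orientable terms which vanish at that point. In Theorem~\ref{thm:Main}, the set of terms is the same for all $\alpha$ and the weights are monomials, as Hanlon asked. This is what the estimates of this section require.

On the other hand, the theorem of \cite{BenDaliDolega} gives positivity in the multiplicities of the rows, which we do not recover. The parameter $\alpha-1$ cannot be avoided there: by Example~\ref{ex:Ch2}, the value of $\Ch_2^{(\alpha)}$ on $p$ rows of length $q$ is $\alpha pq^2-p^2q-(\alpha-1)pq$. The same example shows that the weights in \eqref{eq:Main} have to depend on $\phi$, and not only on the graph $G(\sigma,\tau)$ as they do in the setting of \cite{FerayCIE}.

Haglund and Wilson \cite{HaglundWilson} found another power-sum expansion of $J_\lambda$, whose weights are products of deformed hook lengths. Finally, Jing and Liu \cite{JingLiu} recently established a power-sum positivity for the Macdonald version of $B_s$, in the variables $q-1$, $t-1$ and $-v$, where $v$ stands for $q^{\lambda_i}$. The Jack limit depends on $v$ through $(1-v)/(1-q)$, so this statement does not specialize to Corollary~\ref{cor:Positivity}.

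\begin{thebibliography}{99}

\bibitem{BakerForrester}
T.~H. Baker and P.~J. Forrester.
Nonsymmetric Jack polynomials and integral kernels.
{\em Duke Math. J.}, 95:1--50, 1998.

\bibitem{BenDaliNote}
H.~Ben~Dali.
A note on the map expansion of Jack polynomials.
arXiv:2310.17756.

\bibitem{BenDaliDAdderio}
H.~Ben~Dali and M.~D'Adderio.
Macdonald characters from a new formula for Macdonald polynomials.
arXiv:2404.03904.

\bibitem{BenDaliDolega}
H.~Ben~Dali and M.~Do\l\k{e}ga.
Positive formula for Jack polynomials, Jack characters and proof of Lassalle's conjecture.
arXiv:2305.07966.

\bibitem{ChapuyDolega}
G.~Chapuy and M.~Do\l\k{e}ga.
Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions.
{\em Adv. Math.}, 409:108645, 2022.

\bibitem{DFS}
M.~Do\l\k{e}ga, V.~F\'eray, and P.~\'Sniady.
Jack polynomials and orientability generating series of maps.
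{\em S\'em. Lothar. Combin.}, 70:B70j, 2014.

\bibitem{Dunkl}
C.~F. Dunkl.
Differential-difference operators associated to reflection groups.
{\em Trans. Amer. Math. Soc.}, 311:167--183, 1989.

\bibitem{ErdosLehner}
P.~Erd\H os and J.~Lehner.
The distribution of the number of summands in the partitions of a positive integer.
{\em Duke Math. J.}, 8:335--345, 1941.

\bibitem{FerayStanley}
V.~F\'eray.
Stanley's formula for characters of the symmetric group.
{\em Ann. Comb.}, 13:453--461, 2010.

\bibitem{FerayCIE}
V.~F\'eray.
Cyclic inclusion-exclusion.
{\em SIAM J. Discrete Math.}, 29:2284--2311, 2015.

\bibitem{FeraySniady}
V.~F\'eray and P.~\'Sniady.
Asymptotics of characters of symmetric groups related to Stanley character formula.
{\em Ann. of Math. (2)}, 173:887--906, 2011.

\bibitem{ForresterRains}
P.~J. Forrester and E.~M. Rains.
Interpretations of some parameter dependent generalizations of classical matrix ensembles.
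{\em Probab. Theory Related Fields}, 131:1--61, 2005.

\bibitem{GouldenJackson}
I.~P. Goulden and D.~M. Jackson.
Connection coefficients, matchings, maps and combinatorial conjectures for Jack symmetric functions.
{\em Trans. Amer. Math. Soc.}, 348:873--892, 1996.

\bibitem{HaglundWilson}
J.~Haglund and A.~T. Wilson.
Macdonald polynomials and chromatic quasisymmetric functions.
{\em Electron. J. Combin.}, 27(3):P3.37, 2020.

\bibitem{Hanlon}
P.~Hanlon.
Jack symmetric functions and some combinatorial properties of Young symmetrizers.
{\em J. Combin. Theory Ser. A}, 47:37--70, 1988.

\bibitem{JingLiu}
N.~Jing and N.~Liu.
Modular Schur functions and Macdonald characters.
arXiv:2611.31879.

\bibitem{KnopSahi}
F.~Knop and S.~Sahi.
A recursion and a combinatorial formula for Jack polynomials.
{\em Invent. Math.}, 128:9--22, 1997.

\bibitem{LapointeVinet}
L.~Lapointe and L.~Vinet.
A Rodrigues formula for the Jack polynomials and the Macdonald--Stanley conjecture.
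{\em Int. Math. Res. Not.}, 1995(9):419--424, 1995.

\bibitem{Lassalle}
M.~Lassalle.
A positivity conjecture for Jack polynomials.
{\em Math. Res. Lett.}, 15:661--681, 2008.

\bibitem{Macdonald}
I.~G. Macdonald.
{\em Symmetric functions and Hall polynomials}.
Oxford University Press, second edition, 1995.

\bibitem{OkounkovOlshanski}
A.~Okounkov and G.~Olshanski.
Shifted Jack polynomials, binomial formula, and applications.
{\em Math. Res. Lett.}, 4:69--78, 1997.

\bibitem{Stanley}
R.~P. Stanley.
A conjectured combinatorial interpretation of the normalized irreducible character values of the symmetric group.
arXiv:math/0606467.

\end{thebibliography}

\end{document}
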